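\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\II}{\mathrm{II}}
\newcommand{\mc}{\mathrm H}
\newcommand{\V}{\mathcal V}

\title{The logarithmic Brascamp--Lieb inequality\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolesnikov showed that, for even functions, a rank-one term can be
added to the Hessian in the Brascamp--Lieb inequality, provided that
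the sublevel bodies of the potential satisfy the local logarithmic
Brunn--Minkowski inequality.
We give a short proof of this theorem under the same assumptions.
An explicit substitution writes the integrand of the deficit as the
sum of a divergence, a square, and a term controlled by the hypothesis
on each level set.
No variation of volume is computed, and neither the Brunn--Minkowski
inequality nor the one-dimensional Brascamp--Lieb inequality is needed.
The argument also gives a further nonnegative remainder.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix $n\geq2$ and an even potential $V\in C^\infty(\R^n)$ with
$D^2V>0$, which vanishes at the origin $o$ and has compact sublevel
sets $K_r=\{V\leq r\}$. Put
\[
 Z=\int_{\R^n}e^{-V}\dd x,\qquad
 \dd\mu=Z^{-1}e^{-V}\dd x,\qquad
 \Var_\mu f=\int_{\R^n}f^2\dd\mu-\left(\int_{\R^n}f\dd\mu\right)^2.
\]
The inequality of Brascamp and Lieb \cite{BL} bounds $\Var_\mu f$ by
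the integral of $\langle(D^2V)^{-1}\nabla f,\nabla f\rangle$.
Kolesnikov \cite{K} improved this bound for even $f$, assuming that
each $K_r$ satisfies the local form of the logarithmic
Brunn--Minkowski inequality of B\"or\"oczky, Lutwak, Yang, and Zhang
\cite{BLYZ}. Homogeneous potentials had been treated earlier by
Kolesnikov, Livshyts, and Rotem \cite[Theorem 2.4]{KLR}.

The only previous proof we know for general $V$ is the one in
\cite{K}. It differentiates twice the volume of
$\{V+\varepsilon f\leq r+\varepsilon c\}$, for which it needs the
second variation formula and the velocity and acceleration of the
moving boundary. The levels are then assembled by the
Brunn--Minkowski inequality, the one-dimensional Brascamp--Lieb
inequality, and an optimization in $c$.
We replace all of these steps by one pointwise identity,
formula \eqref{eq:identity}, which is checked by expanding squares.

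Several ingredients have known sources.
Dividing the test function by an extremal function is the classical
ground state substitution. Here the extremal is
$\langle x,\nabla V\rangle$. It was found in
\cite[Proposition 2.1]{K}, where the first relation in
\eqref{eq:w} serves to verify equality.
The cone measure form of the hypothesis, Lemma~\ref{lem:cone}, is due
to Kolesnikov and Milman \cite{KM}; see also
\cite[Proposition 3.1]{AKU}. We include its proof.
Cordero-Erausquin and Rotem \cite{CER} combined a radial integration
by parts with a Poincar\'e inequality on spheres, and their method
was extended to other norms in \cite{CLR,AKU}; a related substitution
appears in \cite[Remark 1.4]{CLR}.
In those arguments, as in the homogeneous case, the level surfaces
are dilates of one another.
Our contribution is the substitution \eqref{eq:k}--\eqref{eq:z} and
the resulting identity, which allow the shape of $K_r$ to vary
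with $r$.

A recent preprint \cite{O} announces the logarithmic Brunn--Minkowski
inequality for all origin-symmetric convex bodies, which would make
the hypothesis automatic. Nothing below depends on that result.

\subsection{The geometric hypothesis}

Consider a convex body $K=-K$ of volume $|K|$, whose boundary is
smooth and positively curved. On $\partial K$, let $\dd S$ be the
surface measure, $\nu$ the outer unit normal, $\II=D_{\partial K}\nu$
the Weingarten map, and $\nabla_{\partial K}$ the tangential gradient.
Set $\mc=\tr\II$ and $\varphi=\langle x,\nu\rangle>0$.
Following \cite{KM,K}, we say that $K$ satisfies the local
logarithmic Brunn--Minkowski inequality if
\begin{equation}\label{eq:local}
\begin{aligned}
 &\int_{\partial K}\left(\mc u^2+\frac{u^2}{\varphi}\right)\dd S\\
 &\quad\leq\int_{\partial K}
   \langle\II^{-1}\nabla_{\partial K}u,\nabla_{\partial K}u\rangle\dd S
   +\frac1{|K|}\left(\int_{\partial K}u\dd S\right)^2
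\end{aligned}
\end{equation}
for all even $u\in C^1(\partial K)$.

\subsection{The main theorem}

For $x\neq o$, let
\[
 w(x)=\langle x,\nabla V(x)\rangle>0,\qquad
 \V=D^2V+\frac{\nabla V\otimes\nabla V}{w},
\]
and consider the energies
\[
 \mathcal E_0(f)=\int_{\R^n}
   \langle(D^2V)^{-1}\nabla f,\nabla f\rangle\dd\mu,\qquad
 \mathcal E_{\V}(f)=\int_{\R^n}
   \langle\V^{-1}\nabla f,\nabla f\rangle\dd\mu.
\]
Let $\mathcal T$ consist of the smooth even functions that are
constant outside a compact set. Its closures in the norms
$(\|f\|_{L^2(\mu)}^2+\mathcal E_0(f))^{1/2}$ and
$(\|f\|_{L^2(\mu)}^2+\mathcal E_{\V}(f))^{1/2}$ are called
$\mathcal D_0$ and $\mathcal D_{\V}$.
The matrices $D^2V$ and $\V$ are locally bounded, so convergence in
either norm implies convergence in $H^1_{\mathrm{loc}}$, and the
energies of the limits are given by their weak gradients.
From $\V\geq D^2V$ we get $\mathcal D_0\subseteq\mathcal D_{\V}$.

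\begin{theorem}[Kolesnikov {\cite[Theorem 1.1]{K}}]
\label{thm:main}
Suppose that $K_r$ satisfies \eqref{eq:local} for each $r>0$.
Then all $f\in\mathcal D_{\V}$ satisfy
\begin{equation}\label{eq:matrix}
 \Var_\mu f\leq\int_{\R^n}\left\langle
 \left(D^2V+\frac{\nabla V\otimes\nabla V}
                 {\langle x,\nabla V\rangle}\right)^{-1}
 \nabla f,\nabla f\right\rangle\dd\mu.
\end{equation}
On $\mathcal D_0$, an equivalent statement is
\begin{equation}\label{eq:remainder}
 \Var_\mu f+\int_{\R^n}
 \frac{\langle(D^2V)^{-1}\nabla V,\nabla f\rangle^2}
      {\langle x,\nabla V\rangle+
       \langle(D^2V)^{-1}\nabla V,\nabla V\rangle}\dd\mu
 \leq\mathcal E_0(f).
\end{equation}
\end{theorem}

\section{Proof of the main theorem}
\label{sec:proof}

The hypothesis is a Poincar\'e inequality for the cone measure
$\varphi\dd S$. After recalling this, we write $f=wz+nk(V)$ and expand
$\langle\V^{-1}\nabla f,\nabla f\rangle-f^2$. Apart from a divergence,
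only one negative square appears. The function $k$ is chosen so that
the quantity being squared has mean zero for the cone measure of
every level, and the Poincar\'e inequality absorbs it.

\subsection{The cone measure}

For $K$ as above and $\zeta\in C^1(\partial K)$, put
\[
 Q_K(\zeta)=\int_{\partial K}\left(
 \varphi^2\langle\II^{-1}\nabla_{\partial K}\zeta,
                         \nabla_{\partial K}\zeta\rangle
 -n\varphi\zeta^2\right)\dd S.
\]

\begin{lemma}[Kolesnikov and Milman]\label{lem:cone}
If $K$ satisfies \eqref{eq:local}, then $Q_K(\zeta)\geq0$ for every
even $\zeta\in C^1(\partial K)$ with
$\int_{\partial K}\varphi\zeta\dd S=0$.
\end{lemma}

\begin{proof}
The tangent field $\tau=x-\varphi\nu$ satisfies
$\nabla_{\partial K}\varphi=\II\tau$ and
$\dv_{\partial K}\tau=n-1-\mc\varphi$.
For $u=\varphi\zeta$, the first of these relations gives
\[
 \langle\II^{-1}\nabla_{\partial K}u,\nabla_{\partial K}u\rangle
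 =\varphi^2\langle\II^{-1}\nabla_{\partial K}\zeta,
                          \nabla_{\partial K}\zeta\rangle
  +\langle\tau,\nabla_{\partial K}(\varphi\zeta^2)\rangle.
\]
By the second, the last term has the same integral as
$\mc u^2-(n-1)\varphi\zeta^2$.
Since $u^2/\varphi=\varphi\zeta^2$ and $\int_{\partial K}u\dd S=0$,
inequality \eqref{eq:local} for $u$ reads $Q_K(\zeta)\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Abbreviate $|\xi|_*^2=\langle\V^{-1}\xi,\xi\rangle$.
On $\partial K_r$, $r>0$, the normal is $\nu=\nabla V/|\nabla V|$,
and the definitions give
\begin{equation}\label{eq:w}
 \V x=\nabla w,\qquad w=\varphi|\nabla V|,\qquad
 \langle\V y,y\rangle=|\nabla V|\langle\II y,y\rangle
 \quad\text{for }y\perp\nu.
\end{equation}
Also, $\int_{\partial K_r}\varphi\dd S=n|K_r|$ by the divergence
theorem.

\medskip\noindent\emph{The substitution.}
Given a smooth even function $f$, define a smooth function $k$ on
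$(0,\infty)$ by
\begin{equation}\label{eq:k}
 n|K_r|\,e^{-r}k(r)=\int_{K_r}fe^{-V}\dd x.
\end{equation}
On $\R^n\setminus\{o\}$ we write $k,k'$ for $k(V),k'(V)$, and define
even functions $z,\zeta$ by
\begin{equation}\label{eq:z}
 f=wz+nk,\qquad \zeta=z+k-k'.
\end{equation}
By the coarea formula, differentiation of \eqref{eq:k} gives
\[
 n|K_r|(k'-k)=\int_{\partial K_r}\frac{f-nk}{|\nabla V|}\dd S
 =\int_{\partial K_r}\varphi z\dd S.
\]
This says that $\int_{\partial K_r}\varphi\zeta\dd S=0$.
Hence $Q_{K_r}(\zeta)\geq0$ for all $r>0$, by Lemma~\ref{lem:cone}.

\medskip\noindent\emph{The identity.}
Let
\[
 Ag=e^V\dv(e^{-V}g\,x)=\langle x,\nabla g\rangle+(n-w)g.
\]
We have $\nabla f=z\V x+\xi$, where $\xi=w\nabla z+nk'\nabla V$.
Therefore
\begin{align*}
 |\nabla f|_*^2
 &=z^2\langle x,\nabla w\rangle+2z\langle x,\xi\rangle+|\xi|_*^2\\
 &=A(wz^2)+w^2z^2-nwz^2+2nwzk'+|\xi|_*^2.
\end{align*}
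Since $A(k^2)=nk^2+wk'^2-w(k-k')^2$, we also have
\[
 f^2=w^2z^2+2nwzk+nA(k^2)-nwk'^2+nw(k-k')^2.
\]
Subtracting, we obtain
\begin{equation}\label{eq:identity}
 |\nabla f|_*^2-f^2
 =A(wz^2-nk^2)+nwk'^2+\bigl(|\xi|_*^2-nw\zeta^2\bigr).
\end{equation}
On $\partial K_r$, the tangential part of $\xi$ is
$w\nabla_{\partial K_r}\zeta$. Take the tangent vector
$y=\varphi\,\II^{-1}\nabla_{\partial K_r}\zeta$.
Then $|\xi-\V y|_*^2\geq0$ and \eqref{eq:w} give
\begin{equation}\label{eq:tangent}
 |\xi|_*^2\geq2\langle\xi,y\rangle-\langle\V y,y\rangle
 =|\nabla V|\,\varphi^2
  \langle\II^{-1}\nabla_{\partial K_r}\zeta,
                 \nabla_{\partial K_r}\zeta\rangle.
\end{equation}
Thus the integral of $|\xi|_*^2-nw\zeta^2$ over $\partial K_r$ against
$\dd S/|\nabla V|$ is at least $Q_{K_r}(\zeta)$.

\medskip\noindent\emph{Integration.}
Fix $R>0$ and suppose that $\int_{K_R}f\dd\mu=0$, that is, $k(R)=0$.
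For $g=wz^2-nk^2$ and $0<\varepsilon<R$, the divergence theorem gives
\[
 \int_{K_R\setminus K_\varepsilon}(Ag)\,e^{-V}\dd x
 =e^{-R}\int_{\partial K_R}g\varphi\dd S
  -e^{-\varepsilon}\int_{\partial K_\varepsilon}g\varphi\dd S.
\]
The integral over $\partial K_R$ is nonnegative because $k(R)=0$.
The integral over $\partial K_\varepsilon$ is $O(|K_\varepsilon|)$,
because $k$ and $z$ are bounded near $o$.
Indeed, $\nabla f(o)=0$ and $D^2V(o)>0$ imply $f=f(o)+O(V)$.
The number $nk(r)$ is the average of $fe^{r-V}$ over $K_r$, so it
equals $f(o)+O(r)$. Hence $wz=O(V)$, while $w\geq V$ by convexity.

Now integrate \eqref{eq:identity} against $e^{-V}\dd x$ over
$K_R\setminus K_\varepsilon$, use the coarea formula, and let
$\varepsilon\to0$. The result is
\begin{equation}\label{eq:sublevel}
 \int_{K_R}\bigl(|\nabla f|_*^2-f^2\bigr)e^{-V}\dd x
 \geq\int_0^R\bigl(n^2|K_r|k'(r)^2+Q_{K_r}(\zeta)\bigr)e^{-r}\dd r
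 \geq0.
\end{equation}

For arbitrary $f\in\mathcal T$, apply this to $f-m_R$, where $m_R$ is
the $\mu$-average of $f$ over $K_R$. We get
$\int_{K_R}(f-m_R)^2\dd\mu\leq\mathcal E_{\V}(f)$, and $R\to\infty$
yields \eqref{eq:matrix}. Both sides of \eqref{eq:matrix} are
continuous in the norm of $\mathcal D_{\V}$, so it holds on all of
$\mathcal D_{\V}$.
Finally, the formula for the inverse of a rank-one perturbation,
\[
 |\nabla f|_*^2=\langle(D^2V)^{-1}\nabla f,\nabla f\rangle
 -\frac{\langle(D^2V)^{-1}\nabla V,\nabla f\rangle^2}
       {w+\langle(D^2V)^{-1}\nabla V,\nabla V\rangle},
\]
shows that \eqref{eq:matrix} and \eqref{eq:remainder} are the same
inequality whenever $\mathcal E_0(f)<\infty$.
\end{proof}

\subsection{Equality and sharpness}

When $w\in L^2(\mu)$, the functions $c_0+c_1w$ give equality in
\eqref{eq:matrix}; see \cite[Proposition 2.1]{K}.
In our notation, $f=w-n$ corresponds to $k=-1$, $z=1$, $\zeta=0$, and
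$\xi=0$, so only the divergence remains in \eqref{eq:identity}.
Keeping the middle term of \eqref{eq:sublevel} gives a remainder and
a partial converse.

\begin{proposition}[A further remainder]\label{prop:remainder}
Under the hypothesis of Theorem~\ref{thm:main}, let $f\in L^2(\mu)$ be
smooth and even, with $\int_{\R^n}f\dd\mu=0$. Define $k$ and $\zeta$
by \eqref{eq:k} and \eqref{eq:z}. Then
\begin{equation}\label{eq:further}
 \Var_\mu f+\frac1Z\int_0^\infty
 \bigl(n^2|K_r|k'(r)^2+Q_{K_r}(\zeta)\bigr)e^{-r}\dd r
 \leq\mathcal E_{\V}(f).
\end{equation}
Suppose also that, on each $K_r$, the inequality of
Lemma~\ref{lem:cone} is strict for nonzero functions.
Then $\Var_\mu f=\mathcal E_{\V}(f)$ only if $f$ is a multiple of
$w-n$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:sublevel} to $f-m_R$. The functions $k$ and $\zeta$
depend linearly on $f$, and $m_R\to0$ as $R\to\infty$. For each fixed
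$r$, the nonnegative integrand in the middle of \eqref{eq:sublevel}
therefore converges to the one in \eqref{eq:further}.
Fatou's lemma proves \eqref{eq:further}.

If $\Var_\mu f=\mathcal E_{\V}(f)$, then $k'(r)$ and $Q_{K_r}(\zeta)$
vanish for almost every $r$. By strictness and continuity, $k$ is
constant and $\zeta=0$. Thus $z=-k$ and $f=k(n-w)$.
\end{proof}

\section{Additional remarks}

\subsection{Restriction to a sublevel body}

The proof of \eqref{eq:sublevel} uses \eqref{eq:local} only for the
bodies $K_r$ with $r\leq R$. Under this weaker assumption,
\eqref{eq:matrix} therefore holds for smooth even functions when $\mu$
is replaced by its normalized restriction to $K_R$.

\subsection{Sublevels satisfying a $p$-Brunn--Minkowski inequality}

An extension to $p<0$ is suggested in \cite[Section 3.3]{K}.
Our argument gives one directly. In its spectral form \cite{KM}, the
local $p$-Brunn--Minkowski inequality for $K$ states that
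$Q_K(\zeta)\geq-p\int_{\partial K}\varphi\zeta^2\dd S$ for the
functions $\zeta$ of Lemma~\ref{lem:cone}.
Suppose that every $K_r$ satisfies it with the same $p<0$.
We used the hypothesis only through Lemma~\ref{lem:cone}, so
\eqref{eq:further} applies, and the coarea formula gives
\[
 \Var_\mu f+\int_{\R^n}w\bigl(nk'(V)^2+|p|\,\zeta^2\bigr)\dd\mu
 \leq\mathcal E_{\V}(f)
\]
for $f$ as in Proposition~\ref{prop:remainder}.
For radial $V$ one may take $p=-n$, since the first nonzero even
eigenvalue of the Laplacian on the unit sphere is $2n$.

\end{document}
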